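\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tte}{\mathtt{e}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Braided scalar quantum field theory\\[2mm] beyond symmetric braidings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We extend the Batalin--Vilkovisky quantization of braided scalar field theories to noncommutative spaces whose momenta form a Lie group with a bi-invariant Riemannian metric. Moyal space is an abelian example. For non-abelian groups the braiding is not symmetric, and no Drinfel'd twist removes it. We solve the braided Schwinger--Dyson equations at all loop orders and multiplicities, and prove a power counting theorem for the resulting Feynman integrals. It follows that the cubic theory in four dimensions and the quartic theory in three dimensions are free from UV/IR mixing to all orders. After tadpole and mass renormalization, their connected correlators are bounded and jointly continuous in the momenta, the cutoff and the noncommutativity scale, up to and including the commutative limit. Covariance alone does not guarantee this: we exhibit a non-local three-loop anomaly in a four-dimensional multi-component model with quartic vertices.
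\end{abstract}

\tableofcontents

\section{Introduction}

Quantum field theories on noncommutative spaces arise in string theory and in models of quantum gravity (see \cite{Szabo,Panorama} for reviews). Their main defect is UV/IR mixing, which takes two forms. Correlators may become singular at small momenta when the cutoff is removed \cite{MVS}. Or, when noncommutativity itself supplies a cutoff, non-local terms may survive in the commutative limit \cite{IS,CMS}.

\emph{Braided} quantum field theory \cite{Oeckl1} adapts the statistics of the fields to the quantum symmetry of spacetime. Its homotopy algebraic version uses braided $L_\infty$-algebras \cite{DGRS} and braided Batalin--Vilkovisky (BV) quantization \cite{NSS,QED}. Our starting point is the work of Bogdanovi\'c, Dimitrijevi\'c \'Ciri\'c, Radovanovi\'c, Szabo and Trojani \cite{BDRST}. They derived braided Schwinger--Dyson equations for the Moyal--Weyl twist, and found no UV/IR mixing in the cubic theory up to two loops and multiplicity three. An angular twist is treated in \cite{BDS}. For twists an all-orders explanation is known, since Oeckl showed that twisting relates the braided theory to the commutative one \cite{Oeckl2}. This explanation fails when the braiding does not square to the identity. The extension of BV quantization to such braidings was left open in \cite{NSS}.

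The standard non-symmetric example is the effective theory of matter coupled to three-dimensional gravity, whose momenta are group-valued \cite{FL}. Sasai and Sasakura showed that its braiding restores momentum conservation, and equates the planar and non-planar one-loop self-energies \cite{SS1,SS2}. Hersent and Mercati recently argued, for this model and others, that UV/IR mixing is an artifact of non-covariant quantization \cite{HM}. On the other hand, Barrett observed that knotted and non-planar graphs can behave differently from their flat space counterparts \cite{Barrett}. We know of no earlier all-orders control of the renormalized commutative limit of these braided theories. The purpose of this paper is to provide it.

In \underline{Section~\ref{sec:BV}} we quantize scalar fields whose momenta lie in any connected Lie group with a bi-invariant Riemannian metric, allowing a two-cocycle in the star-product. We combine Oeckl's braided derivatives with Okawa's tensor algebra form of homological perturbation theory \cite{Okawa}. On Moyal space we recover the correlators of \cite{BDRST}. In \underline{Section~\ref{sec:SD}} we solve the Schwinger--Dyson equations for every polynomial interaction. The connected correlators are sums over ribbon graphs with one group integration per loop.

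Our main result is proved in \underline{Section~\ref{sec:main}}. For braided $\lambda\,\phi^3$-theory in four dimensions and braided $\lambda\,\phi^4$-theory in three dimensions, the ultraviolet, infrared and commutative limits exist and commute, at every order and multiplicity. Only a tadpole and a mass counterterm are needed. Weinberg's theorem \cite{Weinberg} does not apply, because the momenta of the lines are non-linear words in the loop momenta. We replace it with two volume bounds, whose geometric mean gives convergent power counting.

In \underline{Section~\ref{sec:anomaly}} we show that the conclusion does not extend to all renormalizable interactions. In a four-dimensional model with quartic vertices, a line threads a divergent loop and leaves a non-local term in the commutative limit, which we compute. \underline{Section~\ref{sec:discussion}} discusses the scope of the results, and \underline{Appendix~\ref{app:estimates}} contains the elementary estimates that we use.

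\section{Correlation functions for non-symmetric braidings}
\label{sec:BV}

Let $G$ be a connected Lie group of dimension $d$ with a bi-invariant Riemannian metric. Examples are $\R^d$, $SU(2)$, $SO(3)$, $SU(2)\times\R$ and $U(2)$. Let $\mathfrak g$ be its Lie algebra and $\rho(g)$ the distance from $g$ to the identity. We work in Euclidean signature and set the mass to $1$.

For a noncommutativity scale $\kappa\geqslant1$, let $G_\kappa$ be the group $G$ with all distances multiplied by $\kappa$, and put
\begin{equation*}
|g|=\kappa\,\rho(g)\ ,\qquad \jb g=(1+|g|^2)^{1/2}\ .
\end{equation*}
The measure $\dd g$ is the Riemannian volume of $G_\kappa$ divided by $(2\pi)^d$. It is invariant under left and right translations and under inversion. The commutative theory has the momentum group $G_\infty=(\mathfrak g,+)$.

\subsection{Classical braided scalar field theory}

Plane waves $\tte_g$ are multiplied and integrated according to
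\begin{equation*}
\tte_g\star\tte_h=\omega(g,h)\,\tte_{gh}\ ,\qquad \int\tte_g=\delta(g)\ ,
\end{equation*}
where $\omega$ is a continuous normalised $U(1)$-valued two-cocycle, possibly trivial. We define phases $\Omega$ by
\begin{equation*}
\tte_{g_1}\star\cdots\star\tte_{g_n}=\Omega(g_1,\dots,g_n)\,\tte_{g_1\cdots g_n}\ .
\end{equation*}
The star-product is braided commutative for the braiding
\begin{equation}\label{eq:psi}
\psi(\tte_g\otimes\tte_h)=\tte_h\otimes(\tte_h^{-1}\star\tte_g\star\tte_h)\ ,
\end{equation}
which comes from the quantum double of $G$. One has $\psi^2=\mathrm{id}$ exactly when $G$ is abelian. A twist only conjugates $\psi$, so for non-abelian $G$ it cannot turn $\psi$ into the flip.

The action functional is
\begin{equation*}
S(\phi)=\int\ \frac12\,\phi\star(1+\kappa^2E^2)\,\phi+\sum_{r\geqslant1}\,\frac{\lambda_r}{r!}\,\phi^{\star r}\ ,
\end{equation*}
with finitely many non-zero $\lambda_r$. The coupling $\lambda_1$ plays the role of the constant curvature of \cite{BDRST}, and $\lambda_2$ will be a mass counterterm. The operator $E$ multiplies $\tte_g$ by a Lipschitz class function $E(g)=E(g^{-1})$. We require $E/\rho$ to be bounded above and below by positive constants, and to tend to $1$ at the identity. Examples are $E=\rho$, and $E=\sin\rho$ on $SO(3)=S^3/\mathbb Z_2$ as in \cite{FL}.

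We use the regularised propagator
\begin{equation*}
C(g)=\frac{\chi(|g|/N)}{1+\kappa^2E(g)^2}\ ,\qquad N\in[1,\infty]\ ,
\end{equation*}
where $\chi:[0,\infty)\to[0,1]$ is Lipschitz with compact support and $\chi(0)=1$. At $\kappa=\infty$ we read $\kappa E(g)$ as $|g|$. Thus $C$ is a class function with $C(g^{-1})=C(g)$. We take $N<\infty$ unless stated otherwise.

\subsection{Batalin--Vilkovisky quantization}

The braided symmetric algebra is not available as an algebra of observables. A braided derivative acts on two factors through $\mathrm{id}+\psi^{-1}$. It therefore descends to the quotient by the image of $\mathrm{id}-\psi$ only if $\psi^{-1}=\psi$. Following \cite{Oeckl1,Okawa}, we keep the tensor algebra and differentiate in one slot.

In the absence of gauge symmetry, a complex in degrees $-1$ and $0$ suffices. In degree $0$ we place the tensor algebra on the plane waves. In degree $-1$ we place a second copy of the tensors of positive length, whose first factor is regarded as the generator of degree $-1$. We absorb the propagator into this generator, so that the free differential $\ell$ is the inclusion. Let $\sP$ be the projection onto scalars. Let $\sH$ be the inverse of $\ell$ on tensors of positive length, with $\sH(1)=0$. Then $\sH\,\ell=\mathrm{id}$ and $\ell\,\sH+\sP=\mathrm{id}$.

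The BV Laplacian and the interaction vertices map degree $-1$ to degree $0$. For $a=\tte_{g_2}\otimes\cdots\otimes\tte_{g_n}$ they are
\begin{align*}
\Delta(\tte_{g_1}\otimes a)&=C(g_1)\,\sum_{j=2}^n\,\mathrm{ev}_{j-1,j}\,\psi_{j-2,j-1}\cdots\psi_{1,2}\,(\tte_{g_1}\otimes a)\ ,\\
V_r(\tte_{g_1}\otimes a)&=C(g_1)\int\dd l\ \delta(g_1^{-1}\,l_1\cdots l_{r-1})\ \Omega(l)^{-1}\ \tte_{l_1}\otimes\cdots\otimes\tte_{l_{r-1}}\otimes a\ ,
\end{align*}
where $l=(l_1,\dots,l_{r-1})$ and $\mathrm{ev}(\tte_g\otimes\tte_h)=\int\tte_g\star\tte_h$. These maps preserve the total momentum and commute with simultaneous conjugation, so they are covariant under the quantum double. The quantum differential and the perturbed projection are
\begin{equation*}
Q=\ell-\bd\ ,\qquad \bd=\hbar\,\Delta-\sum_{r}\,\frac{\lambda_r}{(r-1)!}\,V_r\ ,\qquad \tilde\sP=\sP\,(\mathrm{id}-\bd\,\sH)^{-1}\ ,
\end{equation*}
understood as formal power series in the couplings. Since $Q=(\mathrm{id}-\bd\,\sH)\,\ell$, we obtain the Schwinger--Dyson equations
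\begin{equation}\label{eq:PQ}
\tilde\sP\,Q=0\ ,\qquad \tilde\sP(1)=1\ .
\end{equation}
Their solution is unique, because $\mathrm{id}-\bd\,\sH=\sP+Q\,\sH$. For vanishing couplings they are the recursion behind Oeckl's braided Wick theorem \cite{Oeckl1}.

The correlation functions are $\mathcal G_n^\star(g_1,\dots,g_n)=\tilde\sP(\tte_{g_1}\otimes\cdots\otimes\tte_{g_n})$. On the support of its delta-function, each of $\psi$, $\mathrm{ev}$ and the splitting in $V_r$ sends a monomial to a monomial with the same ordered star-product. Hence no phases occur in the basis $\Omega(g_1,\dots,g_n)^{-1}\,\tte_{g_1}\otimes\cdots\otimes\tte_{g_n}$, and
\begin{equation}\label{eq:phase}
\mathcal G_n^\star(g_1,\dots,g_n)=\Omega(g_1,\dots,g_n)\ \mu_n(g_1,\dots,g_n)\ ,
\end{equation}
where $\mu_n$ does not depend on $\omega$. We set $\hbar=1$ from now on. With $h_j=g_2\cdots g_{j-1}$, the equations \eqref{eq:PQ} become $\mu_0=1$ and
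\begin{align}\label{eq:SD}
\begin{split}
\mu_n(g_1,\dots,g_n)&=C(g_1)\,\sum_{j=2}^n\,\delta(g_1\,h_j\,g_j\,h_j^{-1})\ \mu_{n-2}(g_2,\dots,\widehat{g_j},\dots,g_n)\\
&\quad-C(g_1)\sum_r\frac{\lambda_r}{(r-1)!}\int\dd l\ \delta(g_1^{-1}l_1\cdots l_{r-1})\ \mu_{n+r-2}(l,g_2,\dots,g_n)\ .
\end{split}
\end{align}
Both terms are push-forwards of measures by continuous maps. By induction, every Taylor coefficient of $\mu_n$ is a finite measure of compact support.

\begin{example}[{\bf Moyal--Weyl twist}]
Let $G=\R^d$ and $\omega(p,q)=\e^{-\frac\ii2\,p\cdot\theta\,q}$. The $j$-th term of $\Delta$ carries the phase $\e^{\,\ii\,p_j\cdot\theta\,(p_2+\cdots+p_{j-1})}$, and $V_r$ carries $\e^{\frac\ii2\sum_{i<j}l_i\cdot\theta\,l_j}$. These are the contractions and vertices of \cite{BDRST}. The perturbed projection of that paper is a cochain map, so it annihilates the differential of a monomial consisting of one field followed by antifields. This is \eqref{eq:PQ}, with Lorentzian conventions for the propagator and for $\hbar$. By uniqueness the two quantizations agree.

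For $G=\R^d$, \eqref{eq:SD} is the commutative Schwinger--Dyson equation. So \eqref{eq:phase} says that every correlator is the commutative one multiplied by $\e^{-\frac\ii2\sum_{i<j}p_i\cdot\theta\,p_j}$. This is Oeckl's equivalence \cite{Oeckl2} in BV language. What is new below concerns non-abelian $G$.
\end{example}

\section{Solving the braided Schwinger--Dyson equations}
\label{sec:SD}

In this section we decompose the correlators into connected parts and derive Feynman rules for them. The dimension and the polynomial interaction are arbitrary.

\subsection{Connected correlation functions}

Let $\pi$ be a partition of the legs $1,\dots,n$ into ordered blocks. For a leg $j$, let $h_j$ be the ordered product of those $g_i$ with $i<j$ which lie in later blocks than $j$. Define
\begin{equation*}
T_\pi(g_1,\dots,g_n)=(g_1',\dots,g_n')\ ,\qquad g_j'=h_j\,g_j\,h_j^{-1}\ .
\end{equation*}
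This map braids the blocks apart. It has four properties.
\begin{itemize}
\item[(i)] $T_\pi$ is a homeomorphism preserving the Haar measure. Indeed, each block is conjugated by elements that depend only on later blocks.

\item[(ii)] For every $t\leqslant n$, with all products ordered,
\begin{equation*}
g_1\cdots g_t=\prod_{B\in\pi}\ \prod_{j\in B,\ j\leqslant t}g_j'\ .
\end{equation*}
For two blocks this follows by induction on $t$ from $g_j'\,h_j=h_j\,g_j$. In general, split off the first block and repeat.

\item[(iii)] Let $\pi'$ consist of the first few blocks of $\pi$, with union $B$, and let $\pi''$ consist of the rest. Then $T_\pi=(T_{\pi'}\times T_{\pi''})\circ T_{(B,B^c)}$. To check this on $j\in B$, apply (ii) to the legs in later blocks than $j$, divided into those inside and outside $B$.

\item[(iv)] Suppose that $\prod_{i\in B}g_i'=1$ for every block. Then $h_j^{-1}$ is the ordered product of those $g_i$ with $i>j$ which lie in later blocks than $j$. Indeed, by (ii) the product of all legs in these later blocks is $1$.
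\end{itemize}

From now on blocks are ordered by their smallest elements, which we call their \emph{first legs}. Given measures $W_n$ on $G^n$, let $W_\pi$ be the pull-back of $\bigotimes_{B\in\pi}W_{|B|}$ by $T_\pi$. We will establish the linked cluster expansion
\begin{equation}\label{eq:cluster}
\mu_n=\sum_\pi\,W_\pi\ ,
\end{equation}
where the connected correlators are defined recursively by
\begin{align}\label{eq:W}
\begin{split}
W_n(g_1,\dots,g_n)&=\delta_{n,2}\ C(g_1)\,\delta(g_1g_2)\\
&\quad-C(g_1)\sum_r\frac{\lambda_r}{(r-1)!}\ {\sum_\pi}'\int\dd l\ \delta(g_1^{-1}l_1\cdots l_{r-1})\ W_\pi(l,g_2,\dots,g_n)\ .
\end{split}
\end{align}
We call $l_1,\dots,l_{r-1}$ the \emph{new} legs and $g_2,\dots,g_n$ the \emph{old} legs. The primed sum runs over partitions in which every block contains a new leg.

To prove \eqref{eq:cluster}, take its right-hand side as the definition of $\mu_n$. By (iii), $\mu_n$ is the sum over subsets $B\ni1$ of the pull-backs of $W_{|B|}\otimes\mu_{n-|B|}$ by $T_{(B,B^c)}$. Insert \eqref{eq:W} for $W_{|B|}$. Its first term has $B=\{1,j\}$ and gives the first line of \eqref{eq:SD}. In its second term, the splitting of $g_1$ commutes with $T_{(B,B^c)}$, which neither changes nor involves $g_1$. Every partition of $(l,g_2,\dots,g_n)$ decomposes uniquely into the blocks containing new legs, which come first, and an arbitrary partition of the remaining legs. So (iii) gives the second line of \eqref{eq:SD}, and uniqueness completes the proof.

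\subsection{Diagrammatic calculus}

We call the terms obtained by iterating \eqref{eq:W} \emph{diagrams}. A diagram $D$ is either a bare line, or a choice of $r$, $\pi$ and a diagram $D_B$ for each block $B$. Equivalently, it is a connected graph with ordered external legs and a cyclic order at each vertex. To recover $\pi$, remove the vertex at leg $1$, called the \emph{root}, and take the connected components.

The contribution of $D$ to $W_n$ is $\delta(g_1\cdots g_n)\,F_D(g_2,\dots,g_n)$, multiplied by $-\lambda_r/(r-1)!$ for each vertex of valence $r$. For the bare line $F_D=C$, and otherwise
\begin{equation}\label{eq:F}
F_D(g_2,\dots,g_n)=C(g_2\cdots g_n)\int\prod_{l_i\ \text{not first}}\dd l_i\ \ \prod_{B\in\pi}F_{D_B}(B')\ .
\end{equation}
Here $B'$ lists the primed momenta of the legs of $B$ other than the first.

Formula \eqref{eq:F} follows by induction. The delta-function of each block determines its first leg, starting from the last block, and all first legs are new. The passage from the remaining legs to their primed versions preserves the Haar measure, for the same reason as in (i). Overall momentum conservation follows from (ii). We write $W_n=\delta(g_1\cdots g_n)\,F_n$.

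An internal line is a \emph{tree line} if it is the first leg of a block which is not a bare line. Otherwise it is a \emph{chord}. The tree lines form a depth-first spanning tree \cite{Tarjan}, which we draw with the root at the top. Each chord joins a vertex to one of its ancestors, or to itself. At its upper end a chord is an integration variable of \eqref{eq:F}, and at its lower end it is the first leg of a bare block. For a diagram with $L$ loops we therefore have
\begin{equation}\label{eq:words}
F_D=\int_{G^L}\dd x\ \prod_{\text{lines}\ f}C(w_f)\ ,
\end{equation}
where each $w_f$ is a word in the chord momenta $x$ and the external momenta.

In particular $0\leqslant F_D\leqslant(\int C)^L$. If $G$ is compact, or the product of a compact group with $\R$, then for $\kappa<\infty$ every diagram stays finite as $N\to\infty$.

\begin{example}[{\bf Self-energy insertions}]\label{ex:insertion}
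A \emph{melon} is a pair of vertices of valence $s+1$ joined by $s$ lines. Suppose that $D$ consists of a melon attached to the first leg of a diagram $D_0$ with at least two legs. At the root there is a single block. At the second vertex the blocks are $s-1$ bare lines and $D_0$, and by (iv) the legs $g_2,\dots,g_n$ are not conjugated. With $g=g_2\cdots g_n$, formula \eqref{eq:F} gives
\begin{equation*}
F_D=C(g)\,\Sigma(g)\,F_{D_0}\ ,\qquad \Sigma=C^{*s}\ ,
\end{equation*}
where $*$ is convolution on $G$. A two-valent vertex gives the same formula with $\Sigma$ replaced by $1$.

An insertion on any line of any diagram appears in this form at some step of the recursion. So it multiplies the propagator of that line by $\Sigma\,C$ or $C$, and changes no other momentum.
\end{example}

\section{Absence of UV/IR mixing to all orders}
\label{sec:main}

In this section we take
\begin{equation*}
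(d,s)=(4,2)\quad\text{or}\quad(3,3)\ ,\qquad \lambda_r=0\quad\text{for}\quad r>s+1\ .
\end{equation*}
These are the cubic theory in four dimensions, and the theory with cubic and quartic vertices in three dimensions.

We treat all limits at once. Say that $(\kappa_i,N_i,g_i)$ converges to $(\kappa,N,g)$ if $(\kappa_i,N_i)\to(\kappa,N)$ in $[1,\infty]^2$ and the momenta converge in the following sense. For $\kappa<\infty$ we require $g_i\to g$ in $G$. For $\kappa=\infty$ we require $g_i=\exp(p_i/\kappa_i)$ with $p_i\to g$ in $\mathfrak g$, where $\exp(p/\infty)$ means $p$. The same definition applies to several momenta. By the Baker--Campbell--Hausdorff formula, multiplication is continuous in this sense. So are inversion and $C$.

We fix $\lambda_1$ and $\lambda_2$, order by order in the remaining couplings, by
\begin{equation}\label{eq:ct}
F_1=0\ ,\qquad \lambda_2=-\frac{\lambda_4}{2}\int\dd g\ F_2(g)+\frac{\lambda_{s+1}^2}{s!}\,\Sigma(1)\ .
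\end{equation}
The first condition is the tadpole cancellation of \cite{BDRST}. We will prove the following theorem.

\medskip\noindent
\emph{With the counterterms \eqref{eq:ct}, every Taylor coefficient of every $F_n$ extends to a bounded continuous function of $(\kappa,N,g_2,\dots,g_n)$ for $\kappa,N\in[1,\infty]$. At $\kappa=N=\infty$ it is the corresponding coefficient of the commutative theory on $\R^d$, renormalized by the same conditions.}
\medskip

By \eqref{eq:phase} and \eqref{eq:cluster}, this controls all correlators for every cocycle $\omega$, and it excludes both forms of UV/IR mixing. Below, $c$ denotes constants which may depend on the diagram, but not on $\kappa$, $N$ or the momenta.

\subsection{Eliminating the divergent subdiagrams}

Call a block \emph{closed} if it contains no old leg. For $n\geqslant2$, some new leg in \eqref{eq:W} shares a block with $g_2$, so a closed block has at most $r-2\leqslant2$ legs. Blocks with one leg vanish, because $F_1=0$. Closed blocks with two legs occur only for $r=4$, in three partitions. By (iv) and \eqref{eq:F}, each of these contributes $C\,F_n\int F_2$, with weight $-\lambda_4/3!$. Their sum is cancelled by the first term of $\lambda_2$.

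We are left with the \emph{admissible} diagrams, which have no closed block at any step. Equivalently, removing a vertex never leaves a piece without external legs. Their two-valent vertices have weight $-\lambda_{s+1}^2\,\Sigma(1)/s!$.

The melons and two-valent vertices of an admissible diagram are mutually disjoint. Delete all of them simultaneously, once, and \emph{mark} each line from which something was deleted. Deleting or restoring such insertions preserves admissibility. The resulting \emph{reduced} diagram has the following properties:
\begin{equation}\label{eq:reduced}
\begin{gathered}
\text{all valences are at most $s+1$, no line joins a vertex to itself,}\\
\text{and among any $s$ parallel lines at least one is marked.}
\end{gathered}
\end{equation}
For the last property, note that by admissibility both ends of $s$ parallel lines have valence $s+1$. If none of the lines were marked, they would have been deleted as a melon.

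Conversely, the admissible diagrams with a given reduction are obtained by putting an arbitrary non-empty chain of insertions on each marked line. A melon can be inserted in $s!$ ways, each of weight $(\lambda_{s+1}/s!)^2$. By Example~\ref{ex:insertion}, the sum over chains of length $k$ replaces $C$ with
\begin{equation*}
C\,\Big(\frac{\lambda_{s+1}^2}{s!}\,\sigma\,C\Big)^k\ ,\qquad \sigma(g)=\Sigma(g)-\Sigma(1)\ .
\end{equation*}
In Appendix~\ref{app:estimates} we show that $\sigma$ extends continuously to $\kappa,N\in[1,\infty]$, with $|\sigma(g)|\leqslant c\,|g|^{1/2}$.

Each Taylor coefficient of $F_n$ is thus a finite linear combination of integrals \eqref{eq:words} over reduced diagrams. Their propagators $C_f$ are continuous and satisfy
\begin{equation}\label{eq:Cf}
|C_f(g)|\leqslant c\,\jb g^{-2}\quad\text{(unmarked)}\ ,\qquad |C_f(g)|\leqslant c\,\jb g^{-7/2}\quad\text{(marked)}\ .
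\end{equation}

\subsection{Two volume bounds}

In the commutative theory one chooses the loop momenta according to the sizes of the line momenta \cite{Weinberg,Rivasseau}. Here such a change of variables need not preserve the measure, because a chord can occur several times in a word. We show that two families of changes of variables remain available.

Fix a reduced diagram and its external momenta. Let $e$ be a tree line with upper vertex $\mathsf u$ and lower vertex $\mathsf v$, and let $D_e$ be the subdiagram whose first leg is $e$. We define two sets of lines:
\begin{itemize}
\item The \emph{upper bundle} $\CU_e$ consists of $e$ and the chords joining $D_e$ to $\mathsf u$.
\item The \emph{lower bundle} $\CL_e$ consists of $e$ and the chords whose lower end is $\mathsf v$.
\end{itemize}
Every internal line lies in exactly one upper bundle and exactly one lower bundle. The intersection $\CU_e\cap\CL_e$ is the set of lines joining $\mathsf u$ and $\mathsf v$.

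Assign a number $M_f\geqslant1$ to each internal line, and for a set $S$ of lines put
\begin{equation*}
[S]=\prod_{f\in S}M_f^d\ \Big/\ \max_{f\in S}M_f^d\ .
\end{equation*}
Let $\mathcal V$ be the volume of the set of $x\in G^L$ on which $|w_f|\leqslant M_f$ for all internal lines. We claim that, uniformly in the external momenta,
\begin{equation}\label{eq:volume}
\mathcal V\leqslant c\,\prod_e\,[\CU_e]\qquad\text{and}\qquad \mathcal V\leqslant c\,\prod_e\,[\CL_e]\ ,
\end{equation}
where the products run over tree lines.

Call a relation $a_0\,y_1^{\pm1}\,a_1\cdots y_k^{\pm1}\,a_k=1$ \emph{simple} if the $a_i$ are fixed and each variable $y_i$ occurs once. By translation and inversion invariance, the Haar measures in any $k-1$ of the variables define the same measure on its solution set. Suppose that the variables are the momenta of the lines of $S$, up to conjugation and inversion. Eliminating the one with the largest $M_f$ and using \eqref{eq:radial}, we see that the conditions $|y_f|\leqslant M_f$ cut out a volume of at most $c\,[S]$.

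\paragraph{The upper bundles.}
We use induction along \eqref{eq:F}. For each $D_B$, the volume in its own loop variables obeys the bound uniformly in the momenta of its legs, so it can be taken outside the integral. It remains to integrate the conditions on the new legs at the root. Bare blocks carry no integration variable, because no line joins a vertex to itself. We integrate over the other blocks in order, beginning with the first.

The momenta in later blocks do not depend on the new legs of the current block $B$. With the later momenta fixed, the conjugating elements $h_j$ for $j\in B$ are fixed. Momentum conservation for $B$ is then a simple relation among its new legs. These legs are the lines of $\CU_e$, where $e$ is the first leg of $B$. The integration gives at most $c\,[\CU_e]$, which proves the first bound.

\paragraph{The lower bundles.}
Apart from $e$, the legs of $D_e$ are some chords $z$ followed by some external legs $y$. The external legs come last because new legs are always placed on the left. Let $u_e(y)$ be the volume, in $z$ and in the loop variables of $D_e$, cut out by the conditions on $e$, on $z$ and on the internal lines of $D_e$. We show by induction that
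\begin{equation}\label{eq:ue}
\sup_y\,u_e(y)\leqslant c\,[\CL_e]\ \prod_{e'}\,\sup_{y'}\,u_{e'}(y')\ ,
\end{equation}
where $e'$ runs over the tree lines leaving $\mathsf v$ downwards.

At $\mathsf v$ the integration variables are $z$ and the new legs which are not first. Pass to their primed versions, which preserves the measure. By (iv), the primed external momenta depend only on $y$, so they stay fixed. The conditions belonging to a block with first leg $e'$ now involve only the variables of that block, and they integrate to $u_{e'}(y')$. A bare block either contains an external leg and has fixed momentum, or is a chord of $\CL_e$ and has one variable.

By (ii), the momentum $w_e=l_1\cdots l_{r-1}$ is the product over the blocks of their primed new legs. With the variables of the non-bare blocks fixed, this is a simple relation among the lines of $\CL_e$. Integrating over the bare blocks first gives at most $c\,[\CL_e]$, and \eqref{eq:ue} follows. At the root the same change of variables gives $\mathcal V\leqslant\prod_{e'}\sup u_{e'}$, since no chord has its lower end there. This proves the second bound.

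\subsection{Power counting}

We decompose $G^L$ into dyadic sectors, as in \cite{Rivasseau}. For each internal line, let $j_f\geqslant0$ be the smallest integer with $|w_f|\leqslant M_f:=2^{j_f}$. We will show that
\begin{equation}\label{eq:power}
\int_{\text{sector}}\dd x\ \prod_{f\ \text{internal}}|C_f(w_f)|\ \leqslant\ c\ 2^{-\frac12\max_f j_f}\ .
\end{equation}

Take the geometric mean of the two bounds \eqref{eq:volume}. Divide the factor $M_f^{-2}$ from \eqref{eq:Cf} equally between the two bundles containing $f$. With $H_j=\{f: j_f\geqslant j\}$, a bundle $S$ contributes
\begin{equation*}
[S]^{1/2}\,\prod_{f\in S}M_f^{-1}=\prod_{j\geqslant1}2^{\varphi(|S\cap H_j|)}\ .
\end{equation*}
Here $\varphi(0)=0$, and for $k\geqslant1$ both choices of $(d,s)$ give
\begin{equation*}
\varphi(k)=\tfrac d2\,(k-1)-k=\alpha\,(k-s)\ ,\qquad \alpha=\tfrac{d-2}2\in\big\{1,\tfrac12\big\}\ .
\end{equation*}
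For a set $H$ of internal lines and a tree line $e$, put $a=|\CU_e\cap H|$ and $b=|\CL_e\cap H|$. Let $m$ be the number of marked lines in $\CU_e\cap\CL_e\cap H$, and set
\begin{equation*}
\gamma_e(H)=\varphi(a)+\varphi(b)-\tfrac32\,m\ .
\end{equation*}
The left-hand side of \eqref{eq:power} is at most $c\,\prod_{j\geqslant1}\prod_e2^{\gamma_e(H_j)}$. So it suffices to establish two facts.

\emph{Every $\gamma_e(H)$ is at most $0$.} We have $a\leqslant|\CU_e|\leqslant s$, so $\varphi(a)\leqslant0$. Also $\varphi(b)\leqslant0$ unless $b=s+1$. In that case all new legs at $\mathsf v$ are chords going upwards. Then $D_e$ has the single vertex $\mathsf v$, and $\CU_e\subset\CL_e\subset H$. If $1\leqslant a\leqslant s-1$, then $\gamma_e\leqslant-\alpha+\alpha=0$. If $a=s$, then $m\geqslant1$ by \eqref{eq:reduced}, and $\gamma_e\leqslant\alpha-\frac32<0$.

\emph{If $H$ is not empty, some $\gamma_e(H)$ is at most $-\frac12$.} Choose a line of $H$ whose upper end $\mathsf u$ is as close to the root as possible, and let $\CU_e$ be its upper bundle. The lines of $\CL_e$ end at $\mathsf u$ or closer to the root. Hence $\CL_e\cap H\subset\CU_e\cap H$, so that $b\leqslant a$ and $a\geqslant1$. If $a<s$, then $\gamma_e\leqslant-\alpha$. If $a=s$, then $\CU_e\subset H$, so $e\in H$ and $b\geqslant1$. Now either $b<s$ and $\gamma_e\leqslant-\alpha$, or $b=s$ and \eqref{eq:reduced} gives $\gamma_e\leqslant-\frac32$.

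Since $H_j$ is non-empty for $1\leqslant j\leqslant\max_fj_f$, this proves \eqref{eq:power}.

\subsection{The commutative limit}

A diagram with $I$ internal lines has at most $(j+1)^I$ sectors with $\max_fj_f=j$. By \eqref{eq:power}, its integral converges absolutely and is bounded uniformly in $\kappa$, $N$ and the external momenta. Moreover, the region in which some chord momentum exceeds $2^J$ contributes at most
\begin{equation*}
c\,\sum_{j>J}\,(j+1)^I\,2^{-j/2}\ ,
\end{equation*}
which tends to zero as $J\to\infty$. The integral over the complementary region is continuous by Appendix~\ref{app:estimates}. The full integral is therefore a uniform limit of continuous functions.

The propagators of the external lines are bounded and continuous as well. At $\kappa=\infty$ all conjugations are trivial, and \eqref{eq:SD} is the Schwinger--Dyson equation of the commutative theory. This completes the proof of the theorem.

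\section{UV/IR mixing at three loops}
\label{sec:anomaly}

The proof above used the fact that a melon does not affect the momenta of other lines. We now show that this can fail for a divergent subdiagram with four legs. In this section constants may depend on the external momenta.

\subsection{The model}

Take $G=SU(2)\times U(1)$, $E=\rho$ and $N=\infty$. Sections~\ref{sec:BV} and~\ref{sec:SD} apply equally to several scalar fields with the same propagator and totally symmetric coupling tensors. We use this freedom to isolate the graph
\begin{equation*}
\begin{tikzpicture}[baseline]
\coordinate (u) at (0,0.8); \coordinate (v) at (0,-0.8);
\coordinate (x) at (2.2,0.8); \coordinate (y) at (2.2,-0.8);
\coordinate (w) at (3.6,0);
\draw (u) to[bend left=35] (v); \draw (u) to[bend right=35] (v);
\draw[very thick] (u)--(x)--(w)--(y)--(v)--(w);
\draw (u)--(-1,1.3) node[left]{$g_1$};
\draw (x)--(2.8,1.5) node[right]{$g_2$};
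\draw (y)--(2.8,-1.5) node[right]{$g_3$};
\node[above] at (u) {$\mathsf u$}; \node[below] at (v) {$\mathsf v$};
\node[above left] at (x) {$\mathsf x$}; \node[below left] at (y) {$\mathsf y$};
\node[right] at (w) {$\mathsf w$};
\end{tikzpicture}
\end{equation*}
Each thick line contains two two-valent vertices, so by Example~\ref{ex:insertion} it carries $K=C^3$. Give every line and leg its own field, and every vertex its own coupling. Consider the coefficient of the product of all couplings in $F_3$. Up to a sign and the external propagators, which we drop, it is the average of $F_D$ over the cyclic orders on this graph.

The only divergent subgraph is the bubble between $\mathsf u$ and $\mathsf v$. We subtract it in the usual way, by a quartic counterterm proportional to $\Sigma(1)$, where $\Sigma=C*C$. For $p,q\in\mathfrak g=\R^4$, the commutative amplitude with the bubble shrunk to a point is
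\begin{equation*}
A(p,q)=\int\dd k\ \dd z\ \ f_{-p}(k)\,K(z-k)\,f_q(z)\ ,\qquad f_q(z)=K(z)\,K(z+q)\ .
\end{equation*}
We will establish the following result.

\medskip\noindent
\emph{Let $g_2=\exp(p/\kappa)$ and $g_3=\exp(q/\kappa)$. As $\kappa\to\infty$, the subtracted coefficient tends to the renormalized commutative amplitude plus}
\begin{equation}\label{eq:anomaly}
\CA(p,q)=\frac1{18\,(2\pi)^4}\int_G\frac{\dd\mathrm{vol}(h)}{\rho(h)^4}\ \big(A(p,\mathrm{Ad}_h\,q)-A(p,q)\big)\ .
\end{equation}
\emph{The function $\CA$ is not the sum of a multiple of $A$ and a polynomial.}

\subsection{The diagrams}

Call an expression \emph{regular} if it has the form
\begin{equation}\label{eq:regular}
\int\dd k\ \dd l\ \ \Sigma(w_0)\,\prod_{f=1}^5K(w_f)\ ,\qquad \prod_{f=1}^5K(w_f)\leqslant c\,\jb k^{-6}\,\jb l^{-6}\ .
\end{equation}
Here the $w_f$ are words in $k,l,g_2,g_3$ whose linearisations form a commutative momentum routing. We sort the diagrams by their spanning trees.

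Suppose that the tree begins with $\mathsf u\to\mathsf v$. At $\mathsf v$ one block is the second bubble line, and the other contains all remaining legs. Pass to primed variables. By (ii), the momentum of the first bubble line is the product of the momentum of the second and a word in the variables of the other block. Integrating over the bubble gives a regular expression.

Otherwise the tree begins with $\mathsf u\to\mathsf x\to\mathsf w$. The bubble lines are then chords $a_1,a_2$, and we put $b=a_1a_2$. They stay adjacent and in the same block until $\mathsf v$ is reached. Up to that point they are conjugated only by a common word in the external momenta, which we absorb in their definition. They enter the other momenta only through $b$. Let $z$ be the chord with upper end $\mathsf w$.

If the tree continues with $\mathsf w\to\mathsf y\to\mathsf v$, the subdiagram at $\mathsf v$ gives $K(zb)\,K(z)\,C(a_1)\,C(a_2)$. The result is again regular.

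If it continues with $\mathsf w\to\mathsf v\to\mathsf y$, then \eqref{eq:F} gives
\begin{equation}\label{eq:threaded}
\int\dd a_1\,\dd a_2\,\dd z\ \ C(a_1)\,C(a_2)\,K(w_{\mathsf{ux}})\,K(b\,g_3)\,K(z\,b\,g_3)\,K(z)\,K(h\,z\,h^{-1}g_3)\ ,
\end{equation}
where $w_{\mathsf{ux}}$ is a word in $b,g_2,g_3$ containing $b$ once. By (iv), the element $h$ depends on the position of the line $\mathsf{vy}$ among the three new legs at $\mathsf v$. It is $b^{-1}$ in the first position and $1$ in the last, and both cases are regular. In the middle position it is $a_1^{-1}$ or $a_2^{-1}$, so the chord $z$ threads the bubble. This happens for a fraction $\frac13\cdot\frac12\cdot\frac13=\frac1{18}$ of the cyclic orders, the factors coming from $\mathsf u$, $\mathsf w$ and $\mathsf v$.

\subsection{The anomaly}

In \eqref{eq:regular} write $\Sigma=\Sigma(1)+\sigma$. Since $|\sigma(g)|\leqslant c\,|g|^{1/2}$, dominated convergence shows that the $\sigma$-term tends to the renormalized commutative amplitude.

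The coefficient of $\Sigma(1)$ is $A(p,q)+O(\kappa^{-1/3})$. Indeed, for $|k|,|l|\leqslant\kappa^{1/3}$, linearising changes each $|w_f|$ and the Haar density by $O(\kappa^{-1/3})$, and $\log K$ is Lipschitz. The remaining region contributes $O(\kappa^{-2/3})$. The same estimate holds for each counterterm diagram. Since $\Sigma(1)=O(\log\kappa)$, the terms containing $\Sigma(1)$ cancel in the limit.

A threaded diagram is the sum of the regular expression obtained by setting $h=1$ in \eqref{eq:threaded} and the remainder
\begin{equation*}
\int\dd b\,\dd z\ K(w_{\mathsf{ux}})\,K(bg_3)\,K(zbg_3)\,K(z)\int\dd h\ C(h)\,C(hb)\,\big(K(z\,h^{-1}g_3h)-K(zg_3)\big)\ .
\end{equation*}
Use exponential coordinates for $b$ and $z$, and keep $h\in G$ fixed as $\kappa\to\infty$. The measure $\dd h\,C(h)\,C(hb)$ tends to $(2\pi)^{-4}\rho(h)^{-4}\,\dd\mathrm{vol}(h)$, and it is bounded by $c\,\jb b^2$ times this limit. The difference of the two factors $K$ is at most $c\,\rho(h)\,|q|$, because $K$ and $\exp$ are Lipschitz. The integrand is thus dominated by the integrable function $c\,\jb b^{-10}\jb z^{-6}\rho(h)^{-3}$. Taking the limit, and substituting $k=-(b+q)$ and $h\to h^{-1}$, we arrive at \eqref{eq:anomaly}.

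The function $K(k)=(1+k^2)^{-3}$ has a strictly positive Fourier transform. So the kernel $K(z-k)$ defines a rotation-invariant Hilbert norm, in terms of which
\begin{equation*}
A(-q,\mathrm{Ad}_h\,q)-A(-q,q)=-\tfrac12\,\big\|f_{\mathrm{Ad}_hq}-f_q\big\|^2\ .
\end{equation*}
As $f_q$ determines $q$, it follows that $\CA(-q,q)<0$ whenever $q$ is not central.

Suppose that $\CA=\beta A+P$, with $\beta$ a constant and $P$ a polynomial. For fixed $q$, both $\CA$ and $A$ tend to zero as $p\to\infty$, so $P=0$. For central $q$ we have $\CA=0$ and $A>0$, so $\beta=0$. This contradicts $\CA(-q,q)<0$ and completes the proof. Thus neither a finite change of the quartic counterterm nor a local cubic counterterm removes the anomaly.

\section{Discussion and outlook}
\label{sec:discussion}

In this paper we extended the braided BV quantization of scalar fields to the non-symmetric braidings \eqref{eq:psi}. We proved that the absence of UV/IR mixing, checked in \cite{BDRST} at low orders on Moyal space, holds to all orders on every space in this class, for the cubic theory in four dimensions and the quartic theory in three. Unlike twisting, these deformations can remove the ultraviolet divergences. For example, the cubic theory with momentum group $SU(2)\times\R$ or $U(2)$ is perturbatively finite without a cutoff, and it tends to the renormalized commutative theory as $\kappa\to\infty$.

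Section~\ref{sec:anomaly} shows that covariance and braided commutativity do not imply this behaviour by themselves. There a loop momentum of order $\kappa$ rotates the momentum of a line passing through the loop. The effect resembles the one-loop anomaly on the fuzzy sphere \cite{CMS}, but it arises at three loops in a braided theory.

Our results are perturbative, and the analytic ones are Euclidean. They refer to the quantization \eqref{eq:PQ}, which imposes the Schwinger--Dyson equation in the first slot. For non-abelian $G$ we do not claim that the equation also holds in the other slots. Nor do we claim agreement with the expansion of the ordinary exponential of the interaction used in \cite{Oeckl1}.

Several questions remain open. Threaded diagrams also occur in the single-field quartic theory in four dimensions, but we have not summed all of its three-loop diagrams. For non-abelian $G$, the cubic theory in five and six dimensions needs sharper bounds than \eqref{eq:volume}. Finally, gauge theories require generators in more than two degrees, so their BV quantization for non-symmetric braidings is not covered by our construction.

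\appendix

\section{Estimates on the momentum group}
\label{app:estimates}

In this appendix we prove the estimates used in Sections~\ref{sec:main} and~\ref{sec:anomaly}. All constants are uniform in $\kappa,N\in[1,\infty]$.

\subsection{Exponential coordinates}

Let $\mathcal D\subset\mathfrak g$ be the open star-shaped domain bounded by the tangent cut locus of the identity. Its boundary has measure zero, and $\exp$ maps $\mathcal D$ diffeomorphically onto a set of full measure. For $g=\exp(k/\kappa)$ with $k\in\kappa\mathcal D$ we have
\begin{equation*}
|g|=|k|\ ,\qquad \dd g=\mathcal J(k/\kappa)\,\frac{\dd^dk}{(2\pi)^d}\ ,
\end{equation*}
where $\mathcal J$ is continuous and $\mathcal J(0)=1$. Since $\mathrm{ad}_k$ is skew-symmetric, the differential $(1-\e^{-\mathrm{ad}_k})/\mathrm{ad}_k$ of the exponential map has norm at most $1$. So $\exp$ does not increase distances, $\mathcal J\leqslant1$, and
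\begin{equation}\label{eq:radial}
\int\dd g\ u(|g|)\leqslant\int\frac{\dd^dk}{(2\pi)^d}\ u(|k|)\qquad\text{for}\quad u\geqslant0\ .
\end{equation}

Let $\Phi$ be a bounded function of $\kappa$, $N$, external momenta and loop momenta $x_1,\dots,x_L$, which is continuous in the sense of Section~\ref{sec:main}. Then its integral over $|x_1|,\dots,|x_L|\leqslant R$ is continuous. Indeed, in exponential coordinates the integrand is bounded and supported in a fixed bounded set. Along any convergent sequence of parameters it converges almost everywhere.

\subsection{The subtracted melon}

The assumptions on $E$ and $\chi$ give $C(g)\leqslant c\,\jb g^{-2}$. For $|g|\leqslant|h|$ they also give
\begin{equation*}
|C(g)-C(h)|\leqslant c\,|g^{-1}h|\,\jb g^{-3}\ .
\end{equation*}
Here the variation of $\chi$ contributes only when $|g|\leqslant c\,N$, in which case $N^{-1}\leqslant c\,\jb g^{-1}$. Taking the geometric mean of the two bounds, we get for all $g$ and $h$
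\begin{equation}\label{eq:holder}
|C(g)-C(h)|\leqslant c\,|g^{-1}h|^{1/2}\,\big(\jb g^{-5/2}+\jb h^{-5/2}\big)\ .
\end{equation}

Next, $C^{*(s-1)}$ is continuous and satisfies $C^{*(s-1)}(y)\leqslant c\,\jb y^{2-d}$. This is immediate for $(d,s)=(4,2)$. For $(d,s)=(3,3)$, split $\int\dd x\,C(x)\,C(x^{-1}y)$ into the regions $|x|\leqslant|y|/2$, $|x^{-1}y|\leqslant|y|/2$ and their complement. By \eqref{eq:radial} each contributes at most $c\,\jb y^{-1}$, using the Cauchy--Schwarz inequality on the last. Continuity follows because the region $|x|>R$ contributes $O(R^{-1})$ for bounded $y$.

Finally, write
\begin{equation*}
\sigma(g)=\int\dd y\ C^{*(s-1)}(y)\,\big(C(y^{-1}g)-C(y^{-1})\big)\ ,
\end{equation*}
which also defines $\sigma$ at $N=\infty$. By \eqref{eq:holder}, the integrand is bounded by
\begin{equation*}
c\,|g|^{1/2}\,\big(\jb y^{-d-1/2}+\jb{y^{-1}g}^{-d-1/2}\big)\ .
\end{equation*}
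Hence \eqref{eq:radial} gives $|\sigma(g)|\leqslant c\,|g|^{1/2}$. For bounded $g$ the region $|y|>R$ contributes $O(R^{-1/2})$, so $\sigma$ is continuous.

\end{document}
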